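# The Phase Diagrams of Toeplitz–Cuntz–Krieger Algebras for Infinite Matrices

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Exel and Laca attached three critical inverse temperatures $\ddot\beta_c\le\dot\beta_c\le\beta_c$ to an irreducible infinite 0–1 matrix $A$ and a dynamics $\sigma_t(s_x)=N(x)^{it}s_x$ on the Toeplitz algebra $\mathcal T_A$, and left open what happens between the last two. We determine all the possibilities, for arbitrary $N(x)>1$. There are no KMS states below $\dot\beta_c$, and there are always finite type states above it. The bundles formed by the infinite type states between $\dot\beta_c$ and $\beta_c$ are precisely the zero sets of bounded nonnegative upper semicontinuous fibrewise affine functions on proper simplex bundles, whatever the three critical values are. In particular, the sets of inverse temperatures at which the two types coexist are precisely the analytic sets bounded away from zero, already for the gauge action. We also determine the pairs of sets on which the Cuntz–Krieger algebra $\mathcal O_A$ has KMS states of finite and of infinite type.

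CONTENTS

1. KMS states and harmonic vectors
2. Existence of KMS states
3. The states between the critical temperatures
4. Facial bundles
5. Matrices with prescribed harmonic vectors
6. The phase diagrams of $\mathcal T_A$
7. KMS states on $\mathcal O_A$

This work is motivated by a blank region in the phase diagram of [**EL2**]. Our aim is to fill it in, and to show that nothing further can be said in general about the infinite type states found there.

The subject begins with the theorem of Olesen and Pedersen [**OP**] that the gauge action on $\mathcal O_n$ has a single KMS state, which Enomoto, Fujii and Watatani [**EFW**] extended to finite irreducible matrices. Exel and Laca [**EL2**] passed to infinite matrices, to the Toeplitz extension $\mathcal T_A$ of the algebra $\mathcal O_A$ of [**EL1**], and to dynamics given by arbitrary numbers $N(x)>1$. They split the KMS states into those of *finite* and of *infinite type*. They also considered the Dirichlet series $\sum_\mu N(\mu)^{-\beta}$, taken over all admissible words, over those with a given last letter, and over those with given first and last letters. For irreducible $A$ these converge on intervals $I_c\subseteq\dot I_c\subseteq\ddot I_c$, with left endpoints $\beta_c\ge\dot\beta_c\ge\ddot\beta_c$.

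Their results say that all KMS states are of finite type on $I_c$, that none is of finite type off $\dot I_c$, and that there are no KMS states below $\ddot\beta_c$. Under the additional hypothesis $\inf_xN(x)>1$ there are none below $\dot\beta_c$. They asked what happens between $\dot\beta_c$ and $\beta_c$, and whether the two types can coexist.

Coexistence was afterwards observed for Toeplitz–Pimsner algebras by Laca and Neshveyev [**LN**: 2.11] and, on a whole interval, for the Toeplitz algebra of a graph by Carlsen and Larsen [**CL**]. The latter authors parametrized the finite type states of a graph and the infinite type states living on recurrent paths, leaving aside those living on wandering paths. Thomsen [**T1**] constructed strongly connected graphs whose harmonic KMS weights, the analogues of infinite type states, occur on a prescribed countable family of intervals. In [**T2**] he studied such weights through Martin kernels and Bratteli diagrams. Finite type states on $\mathcal O_A$, and transitions between the two types, are studied in [**BEFR**].

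We first give a necessary and sufficient condition for $\mathcal T_A$ to have a KMS$_\beta$ state, which does not require irreducibility (Theorem 2.3). It shows that the hypothesis $\inf_xN(x)>1$ is superfluous (Theorem 2.4). Next we show that each extremal infinite type state on $\dot I_c$ is given by a limit of quotients of the Dirichlet series above, and we deduce a criterion for such states to exist (Theorem 3.2).

Our main result (Theorem 6.2) is the complete list of the ways in which the infinite type states can depend on $\beta$. The KMS states of a flow on a unital separable $C^*$-algebra form a proper simplex bundle [**BEK**], [**ET**]. We call the zero set of an upper semicontinuous fibrewise affine function from such a bundle to $[0,1]$ a *facial bundle*. We prove that the infinite type states over $\dot I_c\setminus I_c$ form a facial bundle, and that every facial bundle occurs, together with every choice of the three intervals, endpoints included.

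| Range of $\beta$ | Finite type states | Infinite type states |
|---|---|---|
| $\beta<\dot\beta_c$ | none | none |
| $\beta=\dot\beta_c\notin\dot I_c$ | none | at most one, and none unless $\ddot I_c=\dot I_c$ |
| $\dot I_c\setminus I_c$ | always exist | an arbitrary facial bundle |
| $I_c$ | always exist | none |

*The phase diagram of an irreducible matrix*

Thus the extremal infinite type states may form any Polish space, and the set of inverse temperatures at which they occur need not be Borel (Corollary 6.3). For $\mathcal O_A$ a new constraint appears: this set is $\sigma$-compact outside the half-line on which $\mathcal O_A$ has finite type states. Theorem 7.1 lists exactly which pairs of sets occur. We do not attempt to classify the ways in which finite type states accumulate on infinite type ones.

Several of our tools have earlier sources. Section 2 rests on the first entrance decomposition of Vere-Jones [**V**], which is used for graphs in [**CL**]. Section 3 adapts the theory of the Martin boundary [**D**], [**T2**] to summable vectors. Encoding a simplex bundle in a dimension group is an idea of [**BEK**] and [**ET**], and making a graph strongly connected by adding return paths is a device of [**T1**] and [**T2**].

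## 1. KMS states and harmonic vectors.

**1.1. Standing Hypothesis.** We let $\mathcal G$ be a countable set, $A$ be a 0–1 matrix over $\mathcal G$ with no zero rows or columns, and $N:\mathcal G\to(1,\infty)$ be any function. KMS states refer to the dynamics $\sigma_t(s_x)=N(x)^{it}s_x$. Inverse temperatures lie in $(0,\infty)$, so we omit the point $\infty$ from the intervals of [**EL2**].

The algebras $\mathcal T_A$ and $\mathcal O_A$, and their unital versions $\widetilde{\mathcal T}_A$ and $\widetilde{\mathcal O}_A$, are those of [**EL2**: Sections 5 and 7]. The gauge action is the case $N\equiv e$.

We say that $y$ *follows* $x$, or that $x$ *precedes* $y$, if $A(x,y)=1$. A *word* always means an admissible word, that is, one in which each letter follows the previous one. The *weight* of $\mu=\mu_1\cdots\mu_n$ is $N(\mu)^{-\beta}$, where $N(\mu)=\prod_iN(\mu_i)$. Let $Z_{xy}(\beta)$ be the total weight of the words from $x$ to $y$, and put
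$$Z_y=\sum_xZ_{xy},\qquad Z=1+\sum_yZ_y.$$
When $A$ is irreducible, the sets $\ddot I_c$, $\dot I_c$, $I_c$ on which $Z_{xy}$, $Z_y$, $Z$ are finite do not depend on $x$ and $y$ [**EL2**: 10.3, 14.3]. Each series is continuous on its set of convergence.

We regard the column $c_y$ of $A$ as the set of letters preceding $y$. Let $\Sigma_A$ be the closure of the set of columns in $2^{\mathcal G}$, and for $c\in\Sigma_A$ put
$$Z(\beta,c)=1+\sum_{x\in c}Z_x(\beta).$$
Write $q_x=s_x^*s_x$, and let $p_\mu$ be the range projection of $s_{\mu_1}\cdots s_{\mu_n}$. Then $p_y\le q_x$ when $y$ follows $x$, and $p_\mu p_\nu=0$ unless one of the two words begins with the other.

**1.2. Definition.** A vector $m\in[0,\infty)^{\mathcal G}$ is *harmonic* at $\beta$ if
$$m_x=N(x)^{-\beta}\sum_yA(x,y)m_y,\qquad x\in\mathcal G.$$
Given an interval $D\subseteq(0,\infty)$, we denote by $\mathcal H_D(A)$ the space of pairs $(\beta,m)$, where $\beta\in D$ and $m$ is a probability vector harmonic at $\beta$, with the product topology.

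We shall also use this definition, and the series above, for auxiliary matrices which do have zero rows or columns. What we need from [**EL2**] about $\mathcal T_A$ is the following.

**1.3. Theorem.** (Exel–Laca)

(i) *If $\psi$ is a KMS$_\beta$ state and $\mu$ is a word ending in $y$, then $\psi(p_\mu)=N(\mu)^{-\beta}\psi(q_y)$* [**EL2**: 6.3, 8.5].

(ii) *A KMS$_\beta$ state on $\mathcal T_A$ is of finite type, or of infinite type, or uniquely a convex combination of one of each. It is of infinite type if and only if $\sum_x\psi(p_x)=1$* [**EL2**: 8.9, 13.4].

(iii) *The finite type KMS$_\beta$ states are in affine bijection with the measures $\gamma$ on $\Sigma_A\setminus\{\emptyset\}$ such that $\int Z(\beta,c)\,d\gamma(c)=1$* [**EL2**: 9.4, 9.5, 11.1].

(iv) *The map $\psi\mapsto(\psi(p_x))_x$ is an affine bijection from the infinite type KMS$_\beta$ states onto the probability vectors harmonic at $\beta$* [**EL2**: 13.6].

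(v) *If $Z(\beta)<\infty$, there are no infinite type KMS$_\beta$ states* [**EL2**: 8.15].

We shall use more than once that probability vectors which converge pointwise to a probability vector converge in $\ell^1$.

## 2. Existence of KMS states.

The existence of KMS states is governed by two series finer than those above.

**2.1. Definition.** Let $E_{xy}(\beta)$ be the total weight of the words from $x$ to $y$ in which $y$ occurs only in the last place. The *entrance* and *return partition functions* of $y$ are
$$E_y=\sum_xE_{xy},\qquad R_y=\sum_xA(y,x)E_{xy}.$$

Note that $E_{yy}=N(y)^{-\beta}$. Cutting a word after each occurrence of $y$ gives
$$Z_{xy}=E_{xy}\sum_{n\ge0}R_y^n,\qquad Z_y=E_y\sum_{n\ge0}R_y^n.\tag{2.2}$$

**2.3. Theorem.** *Under 1.1 there is a KMS$_\beta$ state on $\mathcal T_A$ if and only if $E_y(\beta)<\infty$ and $R_y(\beta)\le1$ for some $y\in\mathcal G$.*

*Proof.* Let $\psi$ be a KMS$_\beta$ state. If all the $\psi(q_y)$ were zero, so would be all the $\psi(p_y)$, and $\psi$ would vanish by the Cauchy–Schwarz inequality. Choose any $y$ with $\psi(q_y)>0$. The words counted by $E_{xy}$ give orthogonal projections $p_\mu\le p_x$, so 1.3.i yields
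$$E_{xy}\,\psi(q_y)\le\psi(p_x).\tag{$\dagger$}$$
Summing over all $x$ we get $E_y\psi(q_y)\le1$. Summing over the followers of $y$ we get $R_y\psi(q_y)\le\psi(q_y)$.

Conversely, suppose that $E_y<\infty$. If $R_y<1$, then $Z(\beta,c_y)=N(y)^\beta Z_y$ is finite by 2.2, and 1.3.iii provides a state. If $R_y=1$, the vector $(E_{xy})_x$ is harmonic: the equation at $x\ne y$ follows by removing the first letter, and the equation at $y$ says that $R_y=1$. Dividing by $E_y$ and applying 1.3.iv we again obtain a state. □

**2.4. Theorem.** *Let $A$ be irreducible and let $y\in\mathcal G$.*

(i) *There is a finite type KMS$_\beta$ state if and only if $\beta\in\dot I_c$.*

(ii) *For $\beta\notin\dot I_c$ there is a KMS$_\beta$ state if and only if $R_y(\beta)=1$ and $E_y(\beta)<\infty$. In this case $\ddot I_c=\dot I_c=(\beta,\infty)$, and the state is unique, with $\psi(p_x)=E_{xy}/E_y$.*

*In particular there are no KMS$_\beta$ states for $\beta<\dot\beta_c$.*

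*Proof.* Part (i) follows from 1.3.iii, since $Z(\beta,c_y)<\infty$ on $\dot I_c$, while off $\dot I_c$ one has $Z(\beta,c)=\infty$ for every $c\ne\emptyset$.

By 2.2,
$$\ddot I_c=\{R_y<1\},\qquad\dot I_c=\{R_y<1,\ E_y<\infty\}.$$
If $\psi$ is a KMS$_\beta$ state and $z$ follows $x$, then $\psi(q_x)\ge N(z)^{-\beta}\psi(q_z)$. By irreducibility $\psi(q_y)>0$, so the proof of 2.3 applies to the given $y$. This proves the equivalence in (ii). Since $E_y$ decreases, and $R_y$ decreases strictly where it is finite, the assertion about the intervals follows.

Finally, a state $\psi$ as in (ii) is of infinite type by (i). The vector with entries $\psi(p_x)-\psi(q_y)E_{xy}$ is nonnegative by ($\dagger$), is harmonic, and vanishes at $y$. A harmonic vector vanishing at a letter vanishes at its followers, so this one is zero. □

We shall also need to locate $I_c$.

**2.5. Proposition.** *If $A$ is irreducible, then $I_c=\{\beta\in\ddot I_c:\sum_xN(x)^{-\beta}<\infty\}$.*

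*Proof.* The inclusion "$\subseteq$" is clear. Given $\beta$ in the right hand side, choose a finite set $F$ with $\sum_{x\notin F}N(x)^{-\beta}\le1/2$. The words avoiding $F$, including the empty one, have total weight at most 2. Splitting the other words at their first and last letters in $F$, we get $Z\le2+4\sum_{x,y\in F}Z_{xy}<\infty$. □

## 3. The states between the critical temperatures.

In this section $A$ is irreducible and $\beta\in\dot I_c$. By 1.3.iii the extremal finite type states correspond to the nonempty $c\in\Sigma_A$ with $Z(\beta,c)<\infty$. We therefore turn to the infinite type states.

Call an infinite word *wandering* if each letter occurs in it finitely often. Call $H\subseteq\mathcal G$ a *core* if only countably many wandering words have infinitely many letters outside $H$. For example, every cofinite set is a core.

**3.1. Lemma.** *Let $H$ be a core, let $B$ be the restriction of $A$ to $H\times H$, and put*
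$$\kappa_y=1+\sum_{z\notin H}Z_zA(z,y),\qquad y\in H.$$
*Extend vectors on $H$ by zero. Then the formula*
$$m_x=m'_x+\sum_{z\notin H}\sum_{y\in H}Z_{xz}A(z,y)m'_y\tag{$\dagger$}$$
*is a bijection from the harmonic vectors $m'$ of $B$ with $\sum_y\kappa_ym'_y<\infty$ onto the summable harmonic vectors $m$ of $A$. Moreover $\sum_xm_x=\sum_y\kappa_ym'_y$.*

*Proof.* The last identity follows by summing ($\dagger$). Let $W$ be the diagonal matrix with entries $N(x)^{-\beta}$ and let $\mathbf Z=(Z_{xz})$, so that $\mathbf Z=W+WA\mathbf Z$. Let $f$ agree with $Am'$ off $H$ and vanish on $H$. Then $m=m'+\mathbf Zf$ and $WAm'=m'+Wf$, whence $WAm=m$.

Now let $m$ be any summable harmonic vector. By Kolmogorov's theorem there is a finite measure $\lambda$ on the infinite words giving mass $N(\mu)^{-\beta}m_y$ to those that begin with a given word $\mu y$. Prefixing a letter $x$, where this is allowed, multiplies $\lambda$ by $N(x)^{-\beta}$.

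The integral of the number of occurrences of $y$ is $N(y)^\beta Z_ym_y<\infty$, so almost every word is wandering. A wandering word has infinitely many distinct shifts, each of at least the same mass, and hence it is not an atom. Thus almost every word eventually stays in $H$. Let $m'_y$ be the mass of the words that begin with $y$ and lie entirely in $H$. This vector is harmonic for $B$, and splitting a word at its last letter outside $H$ gives ($\dagger$).

Suppose that the same $m$ also arises from $m''$. Since $m\ge m''$ and $m''$ is harmonic for $B$, the words that begin with $y$ and have their first $n$ letters in $H$ have mass at least $m''_y$. Letting $n\to\infty$ gives $m'\ge m''$. As $\sum\kappa_ym'_y=\sum m_x=\sum\kappa_ym''_y$, we conclude that $m'=m''$. □

**3.2. Theorem.** *Let $A$ be irreducible and $\beta\in\dot I_c$, and consider the probability vectors*
$$m^y=\big(Z_{xy}(\beta)/Z_y(\beta)\big)_{x\in\mathcal G},\qquad y\in\mathcal G.$$
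*Let $\partial_\beta$ be the set of $\ell^1$-limits of sequences $m^{y_n}$ with the $y_n$ distinct. Then every element of $\partial_\beta$ is the vector $(\psi(p_x))_x$ of an infinite type KMS$_\beta$ state, and every extremal infinite type KMS$_\beta$ state arises in this way. The two types coexist at $\beta$ if and only if $\partial_\beta\neq\emptyset$.*

*Proof.* The identity $\mathbf Z=W+WA\mathbf Z$ shows that $m^y\ge WAm^y$, with equality exactly off the coordinate $y$. Hence the elements of $\partial_\beta$ are harmonic probability vectors.

The set $K=\{m\ge0:\sum_xm_x\le1,\ m\ge WAm\}$ is convex, compact and metrizable in the product topology. The harmonic probability vectors form a face of $K$. If this face is nonempty it contains an extreme point, because a Choquet measure representing one of its elements must be carried by it.

Let $m$ be in this face and let $F\subseteq\mathcal G$ be finite. By 3.1 with $H=\mathcal G\setminus F$, the vector $m$ agrees on $F$ with a convex combination of $0$ and the $m^z$, $z\in F$. So $m$ lies in the closed convex hull of $\{0\}\cup\{m^y:y\in\mathcal G\}$, which is contained in $K$. If $m$ is extremal, Milman's theorem puts it in the closure of this set. It does not belong to the set, so it is a pointwise limit, and hence an $\ell^1$-limit, along distinct letters. The last assertion now follows from 2.4.i. □

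## 4. Facial bundles.

Let $D\subseteq(0,\infty)$ be an interval. Following [**BEK**] and [**ET**: 2.1], a *proper simplex bundle* over $D$ is a second countable locally compact Hausdorff space $P$ with a continuous proper map $\pi:P\to D$ such that

- each fibre $P_\beta$ is a Choquet simplex, possibly empty, and
- the space $\mathcal A$ of continuous fibrewise affine real functions separates the points of $P$.

**4.1. Definition.** A *facial bundle* over $D$ is a space $Q=\eta^{-1}(0)$, where $\eta:P\to[0,1]$ is an upper semicontinuous fibrewise affine function on a proper simplex bundle over $D$. An *isomorphism* of bundles is a homeomorphism that commutes with the projections to $D$ and is affine on the fibres.

Such a $Q$ is a $G_\delta$ subset of $P$. It is therefore Polish, and $\pi(Q)$ is analytic.

**4.2. Proposition.** *The pairs $(\beta,\psi)$, where $\beta\in D$ and $\psi$ is an infinite type KMS$_\beta$ state on $\mathcal T_A$, form a facial bundle in the weak\* topology. It is isomorphic to $\mathcal H_D(A)$.*

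*Proof.* The KMS states of $\widetilde{\mathcal T}_A$ over $D$ form a proper simplex bundle $P$ [**ET**: Section 2.1]. By 1.3.ii, extension of states identifies our space with the zero set $Q$ of $\eta(\beta,\psi)=1-\sum_x\psi(p_x)$. By 1.3.iv we have a continuous fibrewise affine bijection $Q\to\mathcal H_D(A)$.

If the images of $(\beta_n,\psi_n)$ converge to $(\beta,m)\in\mathcal H_D(A)$, every cluster point of $(\beta_n,\psi_n)$ in $P$ takes the value $m_x$ on each $p_x$. It therefore lies in $Q$ and is the preimage of $(\beta,m)$. By properness the inverse map is continuous. □

**4.3. Example.** Let $X$ be a Polish space and $f:X\to D$ a continuous map. Embed $X$ in the Hilbert cube $K$. The graph of $f$ is a $G_\delta$ subset of $D\times K$, so its complement is a union of closed sets $C_1,C_2,\dots$. On $P=D\times\operatorname{Prob}(K)$ put
$$\eta(\beta,\nu)=\sum_n2^{-n}(\delta_\beta\times\nu)(C_n).$$
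The resulting facial bundle has fibres $\operatorname{Prob}(f^{-1}(\beta))$, whose extreme points together form a copy of $X$. In particular, every analytic subset of $D$ is the projection of a facial bundle.

Our goal in this section is a combinatorial model for an arbitrary facial bundle. We start with a semicontinuous variant of the interpolation lemma in [**ET**: Section 4.1]. We shall use that a linear space of continuous affine functions on a compact convex set is dense in the space of all such functions, provided it contains the constants and separates points.

**4.4. Lemma.** *Let $P$ and $\eta$ be as in 4.1.*

(i) *If $f\le g$ are real functions on $P$, with $f$ and $-g$ upper semicontinuous and fibrewise convex, then $f\le h\le g$ for some $h\in\mathcal A$.*

(ii) *The function $1-\eta$ is the pointwise sum of a sequence of nonnegative elements of $\mathcal A$.*

*Proof.* (i) Fix $\varepsilon>0$ and $\beta\in D$. By Edwards' separation theorem [**A**: II.3.10], which is (i) for a single simplex, and by density, some $h\in\mathcal A$ satisfies $f-\varepsilon<h<g+\varepsilon$ on $P_\beta$. Since $\pi$ is a closed map, these inequalities persist over a neighborhood of $\beta$. A partition of unity on $D$ then gives an $h\in\mathcal A$ satisfying them everywhere.

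Given $h_n$ with $f-2^{-n}<h_n<g+2^{-n}$, apply this to
$$\max(f,h_n-2^{-n})\le\min(g,h_n+2^{-n}),$$
with $\varepsilon=2^{-n-1}$, to obtain $h_{n+1}$. The $h_n$ converge uniformly to the required function.

(ii) By (i) the set $\mathcal F=\{h\in\mathcal A:0\le h\le1-\eta\}$ is directed upwards. On a fibre $P_\beta$, the function $1-\eta$ is the supremum of its continuous affine minorants $k$. Apply (i) with $g=1-\eta$, and with $f$ equal to $\max(k,0)$ on $P_\beta$ and to $0$ elsewhere. This shows that $\sup\mathcal F=1-\eta$. By second countability an increasing sequence in $\mathcal F$, starting at $0$, has the same supremum. Take its differences. □

**4.5. Definition.** A *diagram* over $D$ consists of a countable set $V=\bigsqcup_{n\ge0}V_n$, rational numbers $t(u,v)\ge0$ for $u\in V_n$ and $v\in V_{n+1}$, and nonempty compact intervals $D_v\subseteq D$. We call $u$ a *parent* of $v$, and $v$ a *child* of $u$, if $t(u,v)>0$. We require that

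(i) each $v\in V_{n+1}$ has finitely many parents, and $\sum_ut(u,v)=1$;

(ii) for $v\in V_n$ the interval $D_v$ has length at most $2^{-n}$, and lies in $D_u$ for every parent $u$ of $v$.

A function $\rho:V\to[0,\infty)$ is *coherent* if $\rho(u)=\sum_vt(u,v)\rho(v)$ for all $u$. Then $\|\rho\|:=\sum_{v\in V_n}\rho(v)\in[0,\infty]$ does not depend on $n$. We say that $\rho$ is *located at* $\beta$ if $\beta\in D_v$ whenever $\rho(v)>0$. The *bundle of the diagram* is the space of pairs $(\beta,\rho)$, with $\rho$ coherent, located at $\beta$, and $\|\rho\|=1$, in the product topology.

**4.6. Theorem.** *Every facial bundle is isomorphic to the bundle of a diagram.*

*Proof.* Let $Q=\eta^{-1}(0)\subseteq P$. We may assume $P\ne\emptyset$, since otherwise the empty diagram will do. Multiplying the functions of 4.4.ii by partitions of unity on $D$, we get for each $n\ge0$ a decomposition
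$$1-\eta=\sum_ig_{n,i},\qquad0\le g_{n,i}\in\mathcal A,$$
where each $g_{n,i}$ vanishes outside the preimage of a compact subinterval of $D$ of length at most $2^{-n}$.

By properness and second countability, countably many bounded elements of $\mathcal A$ separate the points of $P$. By 4.4.i these functions, the $g_{n,i}$, and $1$ lie in a countable rational vector space $G$ of bounded elements of $\mathcal A$ which has Riesz interpolation for the pointwise order.

By the Effros–Handelman–Shen theorem [**EHS**], $(G,1)$ is the dimension group of a Bratteli diagram with finite levels $L_0=\{*\},L_1,\dots$, in which every node lies on an infinite path from $*$. Let $\mathcal X$ be the space of these infinite paths, and let $\langle\mu\rangle$ be the cylinder of a finite path $\mu$ from $*$. We write $s$ and $r$ for initial and final nodes, and $\ell(w)$ for the number of paths from $*$ to $w$. We use the following standard facts.

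- Each clopen set $C\subseteq\mathcal X$ has a class $[C]\in G_+$, additive in $C$. The class $[\langle\mu\rangle]=\chi_{r(\mu)}$ is nonzero and depends only on $r(\mu)$, and the $\chi_w$ generate $G$.
- If $g\in G$ and $0\le g\le[C]$, then $g$ is the class of a clopen subset of $C$.
- The states of $G$ correspond to the *central* probability measures on $\mathcal X$, those for which the mass of $\langle\mu\rangle$ depends only on $r(\mu)$.

For each $n$ we may thus choose disjoint clopen sets $C_{n,i}$ with $[C_{n,i}]=g_{n,i}$.

*The diagram.* A finite path $\nu$ starting in $L_n$, possibly of length zero, will be called *decisive* if, for every path $\mu$ from $*$ to $s(\nu)$ and every $j\le n$, the cylinder $\langle\mu\nu\rangle$ lies in one of the sets $C_{j,i}$. Let $V_n$ consist of the decisive paths starting in $L_n$ which have no decisive proper initial segment. For $v\in V_n$ put
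$$U_v=\bigcup_{r(\mu)=s(v)}\langle\mu v\rangle,\qquad\varphi_v=[U_v]=\ell(s(v))\chi_{r(v)}.$$
For fixed $n$ the $U_v$ are disjoint.

If $v\in V_{n+1}$ and $a$ is an arrow into $s(v)$, then $av$ is decisive, so it has a unique initial segment in $V_n$. Let $n(u,v)$ be the number of arrows $a$ for which this segment is $u$, and set
$$t(u,v)=\frac{\ell(s(u))\,n(u,v)}{\ell(s(v))}.$$
Then 4.5.i holds, and $[U_u\cap U_v]=t(u,v)\varphi_v$.

Let $D_v$ be the smallest closed interval containing $\pi(\{\varphi_v\ne0\})$. For $v\in V_n$ we have $0\ne\chi_{r(v)}\le g_{n,i}$ for some $i$, and $t(u,v)\varphi_v\le\varphi_u$. Hence $D_v$ is a nonempty compact subinterval of $D$, and 4.5.ii holds.

*The map.* For $x\in Q$ put $\rho_x(v)=\varphi_v(x)$. Evaluation at $x$ is a state of $G$, and its central measure gives full mass to each open set $\bigcup_iC_{j,i}$. By centrality, almost every path remains in all these sets however its first $n$ arrows are replaced. Such a path has a decisive segment starting in $L_n$. So the $U_v$, for $v\in V_n$, cover $\mathcal X$ up to a null set. It follows that $\rho_x$ is coherent, that $\|\rho_x\|=1$, and that
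$$\ell(w)\chi_w(x)=\sum_{v\in V_n,\ s(v)=w}\rho_x(v),\qquad w\in L_n.\tag{$\dagger$}$$
Clearly $\rho_x$ is located at $\pi(x)$.

The map $x\mapsto(\pi(x),\rho_x)$ is continuous and fibrewise affine, and it is injective by ($\dagger$). If the images of $x_k$ converge to the image of $x$, then $\rho_{x_k}\to\rho_x$ in each $\ell^1(V_n)$, and ($\dagger$) gives $g(x_k)\to g(x)$ for all $g\in G$. Since $\pi$ is proper and $G$ separates points, $x_k\to x$.

*Surjectivity.* Let $(\beta,\rho)$ be in the bundle of the diagram. Assign the mass $\rho(v)/\ell(s(v))$ to each cylinder $\langle\mu v\rangle$ with $v\in V_n$. These cylinders are disjoint for fixed $n$, each one for $n+1$ lies in one for $n$, and coherence says that the masses are consistent. Kolmogorov's theorem gives a probability measure on the nested sequences of such cylinders, and hence on $\mathcal X$. For $\mu$ of length $n$, the mass of $\langle\mu\rangle$ is the sum of $\rho(v)/\ell(r(\mu))$ over those $v\in V_n$ with $s(v)=r(\mu)$. So the measure is central. The corresponding state $\omega$ of $G$ satisfies
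$$\omega(\varphi_v)=\rho(v),\qquad\sum_i\omega(g_{0,i})=1.$$

Let $g\in G$ be strictly positive on $P_\beta$. For some $n$ it is then positive on $\pi^{-1}([\beta-2^{-n},\beta+2^{-n}])$. Let $\varphi$ be a finite sum of functions $\varphi_v$, over distinct $v\in V_n$ with $\rho(v)>0$. Then $0\le\varphi\le1$, and $\varphi$ vanishes off that set. Hence $g+M(1-\varphi)\ge0$ for any integer $M\ge\|g\|$. Since $\omega(\varphi)$ can be made arbitrarily close to 1, we get $\omega(g)\ge0$.

Taking $g=-1$ shows that $P_\beta\neq\emptyset$. Adding rational constants shows that $|\omega(g)|\le\max_{P_\beta}|g|$ for every $g\in G$. By density $\omega$ induces a state on the continuous affine functions on $P_\beta$, and so it is evaluation at some $x\in P_\beta$. Finally $1-\eta(x)=\sum_i\omega(g_{0,i})=1$. Thus $x\in Q$ and $\rho_x=\rho$. □

## 5. Matrices with prescribed harmonic vectors.

By a *half-line* we mean $\emptyset$, $(a,\infty)$ or $[a,\infty)$, with $a>0$. By a *monomial* we mean a function $\beta\mapsto de^{-k\beta}$ on $\mathbb R$, where $d$ and $k$ are positive integers. It is the total weight of $d$ letters with $N=e^k$, and we say that such letters *realize* it.

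**5.1. Lemma.**

(i) *Let $b<b'$, with $b'>0$, and let $M,\varepsilon>0$. There is a monomial $f$ with $f(b)\ge M$ and $f(b')\le\varepsilon$. One may take $k$ arbitrarily large and $d$ divisible by a given positive integer $d_0$.*

(ii) *Every half-line is the set of $\beta>0$ at which some series of monomials converges.*

(iii) *The values of the monomials at any $a>0$ are dense in $(0,\infty)$.*

*Proof.* For (i) take $d=d_0\lceil Me^{kb}/d_0\rceil$, so that $f(b')\le Me^{-k(b'-b)}+d_0e^{-kb'}$, and let $k$ be large.

For the empty half-line take all terms equal to $e^{-\beta}$. Otherwise write the half-line as an increasing union of intervals $[b'_n,\infty)$, and its complement as an increasing union of intervals $(0,b_n]$. Choose $f_n$ with $f_n(b_n)\ge1$ and $f_n(b'_n)\le2^{-n}$. This proves (ii), and (iii) is clear. □

We now turn a diagram into a matrix, not yet irreducible. The weights are chosen so that summability at $\beta$ forces a coherent function to be located at $\beta$. A further correction makes the total mass the same for all such functions of norm one. Without it, normalizing the harmonic vectors would distort the affine structure.

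**5.2. Proposition.** *Let $V$ be a diagram over $D$ and let $I$ be a half-line disjoint from $D$. There are a 0–1 matrix $B$ over a countable set $H$ and a function $N:H\to(1,\infty)$ such that*

(i) *only finitely many words end in any given letter;*

(ii) *$\sum_{y\in H}N(y)^{-\beta}<\infty$ for $\beta\in I$;*

(iii) *$\mathcal H_D(B)$ is isomorphic to the bundle of the diagram;*

(iv) *$B$ is row-finite if every element of $V$ has finitely many children.*

*If $I=\emptyset$ one may take $N\equiv e$, provided (i) is weakened to the finiteness of the series $Z^B_y(\beta)$ of $B$ for all $y\in H$ and $\beta>0$.*

*Proof.* Fix an injection $i:V\to\{1,2,\dots\}$ and write $D_v=[\alpha_v,\beta_v]$. If $I\neq\emptyset$, write it as an increasing union of intervals $[\theta_j,\infty)$. Every point of $D$ is smaller than every $\theta_j$.

Put $W_v=1$ for $v\in V_0$. For $v\in V_n$ with $n\ge1$, use 5.1.i to choose inductively a monomial $W_v$ such that

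- $t(u,v)W_v/W_u$ is a monomial for every parent $u$ of $v$;
- $W_v(\beta_v)\ge2^n$ and $W_v(\beta_v+2^{-n})\le1$;
- $W_v+\sum_ut(u,v)W_v/W_u$ is at most $2^{-i(v)}$ at $\theta_{i(v)}$, if $I\ne\emptyset$.

For $v\in V_n$ with $n\ge0$, choose also a monomial $F_v$ with
$$F_v(\alpha_v)\le2^{-i(v)},\qquad F_v(\alpha_v-2^{-n})\ge W_v(0).$$
As monomials decrease, the function $\varepsilon_v=(1+F_v)/W_v$ on $(0,\infty)$ satisfies
$$\varepsilon_v\le2^{1-n}\ \text{ on }D_v,\qquad\varepsilon_v(\beta)\ge1\ \text{ if }\operatorname{dist}(\beta,D_v)\ge2^{-n}\text{ or }n=0.\tag{$*$}$$

Next we define constants $b_v\ge0$ and functions
$$\Phi_v=\sum_ut(u,v)\Phi_u+\varepsilon_v+b_v$$
in such a way that, with $\tau_n=4-2^{1-n}$,
$$\tau_n-2^{-n}\le\max_{D_v}\Phi_v\le\tau_n,\qquad v\in V_n.\tag{$**$}$$
For $n=0$ the sum is absent and we take $b_v=0$. For $n\ge1$, the choice $b_v=0$ would give $\Phi_v\le\tau_{n-1}+2^{1-n}=\tau_n$ on $D_v$. Let $b_v$ be the largest integer multiple of $1/W_v(0)$ for which this upper bound persists. Since $W_v(0)\ge2^n$, the lower bound holds too. Observe that $b_v\le4$, and that $b_vW_v$ is zero or a monomial.

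Form a directed graph with vertices $v$ and $v'$ for $v\in V$. Draw edges realizing $t(u,v)W_v/W_u$ from each parent $u$ to $v$, and edges realizing $F_v$ and $b_vW_v$ from $v'$ to $v$. Let $H$ be the set of edges, and put $B(x,y)=1$ when $y$ starts where $x$ ends. Properties (i) and (iv) are clear. For $\beta\in I$ and all but finitely many $v$, the edges into $v$ have total weight at most $6\cdot2^{-i(v)}$. This gives (ii).

To prove (iii), fix $\beta\in D$. Given a summable harmonic vector $m$, let $h(w)$ be the sum of the $m_y$ over the edges leaving the vertex $w$. Then $m_y=N(y)^{-\beta}h(v)$ for each edge $y$ into $v$, and so
$$h(u)=\sum_vt(u,v)\frac{W_v}{W_u}h(v),\qquad h(v')=(F_v+b_vW_v)h(v).$$
Conversely, every nonnegative summable solution $h$ of these equations gives a summable harmonic vector. Setting $\rho(v)=W_v(\beta)h(v)$, we see that the summable harmonic vectors correspond to the coherent functions $\rho$ for which
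$$M(\rho):=\sum_{v\in V}\rho(v)\big(\varepsilon_v(\beta)+b_v\big)$$
is finite, and that $\sum_ym_y=M(\rho)$.

Suppose that $M(\rho)<\infty$. Then $\|\rho\|<\infty$, by ($*$) for $n=0$. Let $\beta\notin D_u$. For all large $n$, the descendants $v\in V_n$ of $u$ satisfy $\varepsilon_v(\beta)\ge1$, and their values $\rho(v)$ add up to at least $\rho(u)$. Hence $\rho(u)=0$. So $\rho$ is located at $\beta$.

Conversely, let $\rho$ be coherent and located at $\beta$, with $\|\rho\|=1$. We claim that $M(\rho)=4$. By coherence and induction, the levels $V_0,\dots,V_n$ contribute $\sum_{v\in V_n}\rho(v)\Phi_v(\beta)$ to $M(\rho)$. For $v$ with $\rho(v)>0$ write
$$o_v^\delta(f)=\sup\{|f(\beta')-f(\beta)|:\beta'\in D_v,\ |\beta'-\beta|\le\delta\}.$$
Since the intervals are nested and the $b_v$ are constants, the same induction gives
$$\sum_{v\in V_n}\rho(v)\,o_v^\delta(\Phi_v)\le\sum_{u\in V}\rho(u)\,o_u^\delta(\varepsilon_u).$$
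The right hand side tends to $0$ with $\delta$, by ($*$) and dominated convergence. Taking $\delta=2^{-n}$, we find that
$$\sum_{v\in V_n}\rho(v)\Big(\max_{D_v}\Phi_v-\Phi_v(\beta)\Big)\longrightarrow0.$$
The claim now follows from ($**$).

The bundle of the diagram is therefore mapped bijectively onto $\mathcal H_D(B)$ by
$$m_y=\frac{N(y)^{-\beta}\rho(v)}{4W_v(\beta)},\qquad y\text{ an edge into }v.$$
Every $v\in V$ receives an edge, so this is an isomorphism of bundles.

For the last assertion, attach to each vertex $w$ an infinite tail $\cdots\to w^2\to w^1\to w^0=w$. Redirect each old edge into $w$ with $N=e^k$ so that it ends at $w^{k-1}$, and give all edges the value $N=e$. Then $h(w^j)=e^{-j\beta}h(w)$, and the equations at the old vertices are unchanged. The total mass is multiplied by $(1-e^{-\beta})^{-1}$, which depends only on $\beta$. So (iii) persists, as does (iv). Finally, a word ending in a given letter is one of finitely many words, preceded by a piece of a tail. Hence $Z_y^B(\beta)<\infty$. □

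## 6. The phase diagrams of $\mathcal T_A$.

It remains to embed $B$ as a core in an irreducible matrix with prescribed critical intervals.

**6.1. Proposition.** *Let $\ddot I\supseteq\dot I\supseteq I$ be half-lines, with $\ddot I\ne\emptyset$, and put $a=\inf\ddot I$. Let $B$ be a 0–1 matrix over a countable set $H$, and let $N:H\to(1,\infty)$. Suppose that $Z^B_y(\beta)<\infty$ for all $y$ and all $\beta>0$, and that $\sum_{y\in H}N(y)^{-\beta}$ converges exactly on $I$. Let $j:H\to\{1,2,\dots\}$ be any map. Then $B$ and $N$ extend to an irreducible matrix $A$ and a function $N$, over an alphabet containing new letters $o_1,o_2,\dots$, such that*

(i) *$\ddot I_c=\ddot I$, $\dot I_c=\dot I$ and $I_c=I$;*

(ii) *if $\ddot I=\dot I=(a,\infty)$, then a KMS$_a$ state exists or not, as we choose;*

(iii) *$H$ is a core, and $o_{j(y)}$ is the only letter outside $H$ preceding $y\in H$;*

(iv) *$\sup_nZ_{o_n}(\beta)<\infty$ for $\beta\in\dot I$;*

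(v) *if $j$ is injective then $A-B$ is row-finite, where $B$ is extended by zeros.*

*If $N\equiv e$ on $H$ and $I=\emptyset$, one may take $N\equiv e$ throughout.*

*Proof.* Put $I_E=[a,\infty)$ if we are in case (ii) and want a state at $a$. Otherwise put $I_E=\dot I$.

Let $N(o_n)=e^n$, let $o_{n+1}$ follow $o_n$, and let each $y\in H$ follow $o_{j(y)}$. Write $o=o_1$ and $\mathcal G_0=H\cup\{o_1,o_2,\dots\}$. For $x\in\mathcal G_0$, let $T_x$ be the total weight of the words in $\mathcal G_0$ ending in $x$, and let $T^o_x>0$ be the total weight of those among them that begin with $o$. With $C=(e^\beta-1)^{-1}$ we have
$$T_{o_n}\le C,\qquad T^o_{o_n}\le e^{-n\beta},\qquad T_y\le(1+C)Z^B_y\quad(y\in H).$$

To *attach* a monomial to $x\in\mathcal G_0$ will mean to add new letters realizing it, each preceded only by $x$ and followed only by $o$. If $g_x$ is the sum of the monomials attached to $x$, then
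$$R_o=\sum_xT_x^o\,g_x,\qquad E_o=e^{-\beta}\Big(1+\sum_x(1+T_x-T^o_x)\,g_x\Big).\tag{$\dagger$}$$
We attach monomials in three rounds.

First, to the $i$th letter $x$ of $\mathcal G_0$, for $i\ge1$, attach $e^{-k\beta}$, with $k$ so large that $(1+T_x(a))e^{-ka}\le2^{-i-2}$. This makes the matrix irreducible.

Second, take a series of monomials $\sum_{n\ge1}f_n$ converging exactly on $I_E$. Attach $f_n$ to $o_{l_n}$, where $l_1<l_2<\cdots$ are so large that $T^o_{o_{l_n}}(a)f_n(a)\le2^{-n-2}$. The first two rounds contribute some $r\le1/2$ to $R_o(a)$.

Third, attach a monomial $h_n$ to each $o_n$, as follows.

- If $\ddot I=[a,\infty)$, require that $h_n(a)\le2^{-n-2}$ and $T^o_{o_n}(a)h_n(a-1/n)\ge1$. Then $R_o(a)\le3/4$, and $R_o(\beta)=\infty$ for $\beta<a$.
- If $\ddot I=(a,\infty)$, put $r_0=1-r$. By 5.1.iii we may choose $h_n$ inductively so that $r_n=r_{n-1}-T^o_{o_n}(a)h_n(a)$ satisfies $0<r_n\le2^{-n}T^o_{o_{n+1}}(a)$. Then $R_o(a)=1$ and $h_{n+1}(a)\le2^{-n}$.

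In both cases $\{R_o<1\}=\ddot I$ and $\sum_nh_n(a)<\infty$. For $\beta\ge a$, formula ($\dagger$) shows that $E_o(\beta)$ is finite if and only if $\sum_nf_n(\beta)$ is, that is, if and only if $\beta\in I_E$. By 2.2 we get $\ddot I_c=\ddot I$ and $\dot I_c=\ddot I\cap I_E=\dot I$, and 2.4 gives (ii). The weights of the new letters are summable on $I_E\supseteq I$, so $I_c=I$ by 2.5.

A wandering word contains $o$ finitely often, and hence it contains finitely many attached letters. So it either stays in $H$ eventually, or ends with $o_no_{n+1}\cdots$ for some $n$. There are countably many words of the second kind, which proves (iii). For (iv) note that $Z_{o_n}\le C+Z_o$. Part (v) holds because at most three monomials are attached to each letter.

For the gauge action put $N(o_n)=e$, which preserves the estimates on $T_x$ and $T^o_x$. Add letters $\bar o_1,\bar o_2,\dots$ with $N=e$, where $\bar o_k$ is followed only by $\bar o_{k-1}$, and $\bar o_0=o$. Replace each attached letter having $N=e^k$ by one having $N=e$ and followed only by $\bar o_{k-1}$. The exponents in the first round are unbounded, so the matrix is irreducible. The function $R_o$ is unchanged, and $E_o$ increases by $\sum_{k\ge2}e^{-k\beta}$. Also $I_c=\emptyset$, since the alphabet is infinite. The rest of the proof is the same. □

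We can now prove our main result.

**6.2. Theorem.** *Let $\ddot I\supseteq\dot I\supseteq I$ be half-lines and let $Q$ be a facial bundle over $D=\dot I\setminus I$. Then there are an infinite irreducible matrix $A$ and a function $N$, as in 1.1, such that*

(i) *$\ddot I_c=\ddot I$, $\dot I_c=\dot I$ and $I_c=I$;*

(ii) *$\mathcal T_A$ has finite type KMS$_\beta$ states exactly for $\beta\in\dot I$;*

(iii) *the infinite type KMS states over $D$ form a bundle isomorphic to $Q$;*

(iv) *there are no other infinite type KMS states, except possibly a single one at $\beta=a$ when $\ddot I=\dot I=(a,\infty)$.*

*The presence or absence of the exceptional state may be prescribed. One may take $N\equiv e$ if and only if $I=\emptyset$.*

*Conversely, every infinite irreducible matrix $A$, with any $N$, satisfies (i–iv) for some such half-lines and some facial bundle $Q$.*

*Proof.* We begin with the converse. Every letter occurs in one of the words counted by $R_y$, so there are infinitely many such words, and $R_y(\beta)>1$ for small $\beta$. Hence the three intervals are half-lines. Now (ii) and (iv) follow from 2.4 and 1.3.v, and (iii) from 4.2. If $N\equiv e$, then $I_c=\emptyset$ by 2.5.

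For the existence statement it is therefore enough to arrange (i), (iii), and the choice at $a$. If $\ddot I=\emptyset$, take the infinite matrix of ones with $N\equiv e$. Otherwise 4.6 and 5.2 give a matrix $B$ with $\mathcal H_D(B)\simeq Q$. Add to it isolated letters, that is, letters with zero row and column, realizing a series of monomials that converges exactly on $I$. When $I=\emptyset$ we take $N=e$ on these letters. Harmonic vectors vanish on isolated letters, so $\mathcal H_D(B)$ is unchanged.

Apply 6.1 with $j\equiv1$. In 3.1 we then have $\kappa_y=1+Z_o(\beta)$ for every $y\in H$. Hence
$$m_x=\frac{m'_x+Z_{xo}(\beta)}{1+Z_o(\beta)}$$
defines a bijection $\mathcal H_D(B)\to\mathcal H_D(A)$. It is fibrewise affine, and it is a homeomorphism because $Z_{xo}$ and $Z_o$ are continuous on $\dot I$. By 4.2 this proves (iii). □

**6.3. Corollary.**

(i) *Let $X$ be a Polish space and let $f:X\to(0,\infty)$ be continuous and bounded away from zero. There is an irreducible matrix $A$ such that the extremal infinite type KMS states for the gauge action on $\mathcal T_A$ form a copy of $X$, on which $f$ is the inverse temperature.*

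(ii) *A set $S\subseteq(0,\infty)$ is the set of inverse temperatures at which the two types coexist, for some infinite irreducible $A$ and some $N$, if and only if $S$ is analytic and bounded away from zero. One may always take $N\equiv e$.*

*Proof.* Apply 6.2 to the bundles of 4.3, with $\ddot I=\dot I=[a,\infty)$ for a small $a>0$, and $I=\emptyset$. The necessity in (ii) follows from the converse part of 6.2. □

These phenomena are not caused by the lack of a unit.

**6.4. Proposition.** *In 6.2 suppose that $\ddot I=\dot I=[a,\infty)$, or that $\ddot I=\dot I=(a,\infty)$ and a state at $a$ is prescribed. Then $A$ and $N$ may be chosen so that $\mathcal T_A$ is unital.*

*Proof.* With $B$ as in the proof of 6.2, apply 6.1 with $j\equiv1$ and with $[a,\infty)$ in place of both $\ddot I$ and $\dot I$. Call the resulting matrix $A'$. Form $A$ by adding a letter $z$ which is followed by every letter, and is preceded only by $o$ and $z$. The row of $z$ consists of ones, so $q_z=1$ by [**EL2**: 5.2]. Moreover
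$$E_z(\beta)=R_z(\beta)=N(z)^{-\beta}\big(1+Z_o^{A'}(\beta)\big),$$
which is finite exactly for $\beta\ge a$. Choose $N(z)>1$ so that $R_z(a)<1$ in the first case and $R_z(a)=1$ in the second. By 2.2, 2.4 and 2.5, the intervals and the behavior at $a$ are as required. The old alphabet is a core with $\kappa\equiv1+Z_z$. As in the proof of 6.2, we get $\mathcal H_D(A)\simeq\mathcal H_D(A')\simeq Q$. □

## 7. KMS states on $\mathcal O_A$.

We regard the KMS states of $\mathcal O_A$ as those KMS states of $\mathcal T_A$ which factor through it. Let $\Sigma'_A$ be the set of nonempty limits of sequences of columns $c_{y_n}$, with the $y_n$ distinct. By [**EL2**: 17.2] and [**EL1**: 7.7], a KMS state factors through $\mathcal O_A$ if and only if its finite type part, if there is one, corresponds under 1.3.iii to a measure carried by $\Sigma'_A$.

In particular all infinite type states factor. Let $S_c$ be the set of inverse temperatures at which they exist. The set of those at which $\mathcal O_A$ has a finite type state is
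$$J_c=\{\beta:Z(\beta,c)<\infty\text{ for some }c\in\Sigma'_A\}.$$

**7.1. Theorem.** *Let $\ddot I\supseteq\dot I\supseteq I$ be half-lines, put $D=\dot I\setminus I$, and let $J,S\subseteq(0,\infty)$. There are an infinite irreducible $A$ and a function $N$ with*
$$(\ddot I_c,\dot I_c,I_c,J_c,S_c)=(\ddot I,\dot I,I,J,S)$$
*if and only if the following hold:*

(i) *$J$ is a half-line, and either $J=\emptyset$ or $I\subseteq J\subseteq\dot I$;*

(ii) *either $S\subseteq D$, or $\ddot I=\dot I=(a,\infty)$ and $S\subseteq D\cup\{a\}$;*

(iii) *$S$ is analytic and $S\setminus J$ is $\sigma$-compact.*

*Proof.* Condition (i) is necessary by the formula for $J_c$. Condition (ii) and the analyticity of $S_c$ follow from 6.2. In the proper simplex bundle of KMS states of $\widetilde{\mathcal O}_A$, those not vanishing on $\mathcal O_A$ form an open set. This set is $\sigma$-compact, and hence so is its projection $J_c\cup S_c$. Intersecting with the interval $(0,\infty)\setminus J_c$ gives the rest of (iii).

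For sufficiency we may assume $\ddot I\ne\emptyset$, since otherwise the matrix of ones with $N\equiv e$ will do. Call the projection of $\mathcal H_D(B)$ to $D$ the *range* of a matrix $B$.

Write $(S\cap D)\setminus J$ as a countable union of nonempty compact sets $K_i$ of diameter at most 1. Bisect the convex hull of each $K_i$ repeatedly into closed intervals, and keep those which meet $K_i$. The resulting trees together form a diagram over $D$, in which $t(u,v)=1$ for the unique parent $u$ of $v$. Its bundle has a point over $\beta$ exactly when some infinite branch shrinks to $\beta$, that is, when $\beta\in\bigcup_iK_i$. By 5.2 we obtain a row-finite matrix $B_0$ with range $(S\cap D)\setminus J$. Add isolated letters so that its weights are summable exactly on $I$. If $J=\emptyset$, put $B=B_0$.

If $J\neq\emptyset$, use 4.3, 4.6 and 5.2 to obtain a matrix with range $S\cap J$ and with properties 5.2.i–ii. Add isolated letters $w_1,w_2,\dots$ with $N(w_n)=e^n$, and enumerate all the letters of this matrix as $y_1,y_2,\dots$. Let $\sum_nf_n$ be a series of monomials converging exactly on $J$. For each $n$ add letters realizing $f_n$, with no predecessors, and followed precisely by the $y_i$ with $i\ge n$. Call the set of these last letters $c_*$, and call the resulting matrix $B_1$. It still satisfies 5.2.i–ii, because $I\subseteq J$.

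A harmonic vector of $B_1$ is the unique extension of a harmonic vector on the $y_i$. For $\beta\in J$ this extension preserves summability. Hence the range of $B_1$ is still $S\cap J$. Put $B=B_0\oplus B_1$.

In either case the range of $B$ is $S\cap D$. Apply 6.1 with $j$ injective, prescribing the exceptional state exactly when $S\not\subseteq D$. By 6.1.iv the numbers $\kappa_y$ of 3.1 are bounded for each $\beta\in D$. So $A$ and $B$ have the same range, and $S_c=S$.

Since $A-B$ and $B_0$ are row-finite, their columns tend to $\emptyset$ along any sequence of distinct letters. If $J=\emptyset$, it follows that $\Sigma'_A=\emptyset$ and $J_c=\emptyset$. Otherwise every element of $\Sigma'_A$ is a limit along the $y_i$, and hence contains $c_*$. The set $c_*$ itself is the limit along the $w_n$. Therefore $J_c=\{\beta:Z(\beta,c_*)<\infty\}$, where
$$Z(\beta,c_*)=1+\sum_{x\in c_*}N(x)^{-\beta}\big(1+Z_{o_{j(x)}}(\beta)\big).$$
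By 6.1.iv and the choice of the $f_n$, this is finite exactly when $\beta\in J$. □
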